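\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Val}{\mathbf{Val}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\NC}{\textsf{NC}}
\newcommand{\PSPACE}{\textsf{PSpace}}
\newcommand{\EXP}{\textsf{ExpTime}}
\DeclareMathOperator*{\opt}{opt}
\newcommand{\problembox}[2]{%
  \par\smallskip\noindent
  \begin{tabular}{@{~~}|@{~}l@{~}p{.78\linewidth}}
    \textbf{Given:} & #1\\
    \textbf{Question:} & #2
  \end{tabular}\par\smallskip}

\begin{document}

\title{Two Patient Players Need Exponential Time\\ to Meet a Deadline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  In a finite-horizon discounted-sum game, two players move a token for $H$
  steps along a weighted graph, and late weights count less than early ones.
  Value iteration solves such a game in $H$ rounds, which is exponential when
  $H$ is written in binary. We prove that the problem is \EXP-complete, although
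  the game has no random moves and a single discount factor. Three further
  results complete the picture. (1)~With one player, the problem is in \NC; this
  extends a 1987 theorem of Papadimitriou and Tsitsiklis to arbitrary discount
  factors. (2)~With two players and a fixed discount factor, it is only
  \PSPACE-complete. (3)~Finding optimal moves in infinite games whose payoff is
  the sum of two discounted sums is \EXP-complete. The lower bound stores
  exponentially many bits in one value by means of Erd\H{o}s--Szekeres products.
\end{abstract}

\section{Introduction}

A standard model of planning against an opponent is that of \emph{two-player
games on finite weighted graphs}. Each vertex belongs to one of the players, Eve
or Adam, and its owner chooses the edge by which a token leaves it. If the edge
chosen at step $i$ has weight $w$, Adam pays Eve $\lambda^i w$, where
$\lambda\in(0,1]$ is the \emph{discount factor}. When $\lambda<1$ and the game
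never ends, both players have optimal positional strategies, and comparing the
value with a threshold is in
$\textsf{NP}\cap\textsf{coNP}$~\cite{shapley53,zp96}.

When the game stops after $H$ steps, the best move depends on the time that is
left. The textbook solution is \emph{value iteration}, which computes the values
for the horizons $1,2,\dots,H$ in turn. As $H$ takes only $\log H$ bits to write
down, one is led to ask: \emph{Can the outcome of value iteration be found
without running it?} This is the \emph{finite-horizon problem}, raised for
Markov decision processes by Papadimitriou and Tsitsiklis in 1987~\cite{pt87}.
Three kinds of answers are known:
\begin{enumerate}
\item With random moves, the problem is hard. Tseng~\cite{tseng90} gave faster
  algorithms under additional assumptions, but Balaji, Kiefer, Novotn\'y, P\'erez,
  and Shirmohammadi~\cite{bknps19} proved it \EXP-complete, even for one player
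  and a fixed discount factor. By comparison, predicting policy iteration is
  \PSPACE-complete~\cite{fs15}.
\item With no random moves, no opponent, and no discounting, the problem is in
  \NC~\cite{pt87}.
\item With no random moves and no opponent, but with discounting, Cadilhac,
  P\'erez, and van den Bogaard~\cite{cpb19} showed that some optimal walk has a
  short description. Guessing it and evaluating it as they do puts the problem
  in \textsf{NP} with an oracle for the sign of arithmetic circuits
  (\textsc{PosSLP}).
\end{enumerate}

To our knowledge, the complexity of the deterministic discounted problem has
remained open, both for one player and for two. For two players, \PSPACE-hardness
is routine, and the only upper bound is the exponential time of value iteration.
The method of~\cite{bknps19} does not close this gap. It uses a random move to
add two values, so that small differences can be amplified relative to the other
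values. A deterministic game can only take minima and maxima, add constants, and
scale \emph{all} values by $\lambda$. In particular, a small difference between
two values never has a large effect later on.

We settle both cases. Our contributions are the following:
\begin{enumerate}
\item With one player, the exact finite-horizon problem is in \NC, hence in
  polynomial time, when $H$ and $\lambda$ are both given in binary
  (Theorem~\ref{thm:one}).
\item With two players, it is \EXP-complete (Theorem~\ref{thm:two}). This is our
  main result. The hardness lies in the low-order bits of the value and in
  discount factors very close to~$1$: polynomial space suffices for
  approximation, and for every fixed $\lambda$, including $\lambda=1$
  (Proposition~\ref{prop:pspace}).
\item The horizon can be traded for a second discount factor. Infinite games
  whose payoff is a sum of discounted sums were studied in~\cite{fs94,afs00}.
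  Deciding whether a move is optimal in such a game is \EXP-complete for two
  sums and no random moves (Theorem~\ref{thm:mixed}).
\end{enumerate}

The main obstacle is that a game needs doubly exponentially small constants in
order to write in the low-order bits of a value. It must also produce the
\emph{same} constant at distant times, although the discount has changed in
between. We take the constants from the products studied by Erd\H{o}s and
Szekeres~\cite{es59}, using a bound of Belov and Konyagin~\cite{bk96}, and we
prove that these products can be postponed (Lemma~\ref{lem:shift}).

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:one} describes
optimal walks. Section~\ref{sec:constants} builds the small constants, which
Section~\ref{sec:simulation} uses to evaluate circuits. The complexity results
are derived in Section~\ref{sec:complexity}.

\section{Preliminaries}\label{sec:prelim}

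\paragraph{Game, walk, value.}
A \emph{game} is a tuple $(V,V_\exists,E,w,\lambda)$. Here $(V,E)$ is a finite
digraph in which every vertex has a successor, $w\colon E\to\mathbb{Q}$ gives
the weights, and $\lambda\in(0,1]$ is rational. Eve owns $V_\exists\subseteq V$
and Adam owns the rest. The game is a \emph{one-player game} if $V_\exists=V$.
A \emph{walk} $h=v_0\cdots v_k$ has length $|h|=k$ and value
$\Val(h)=\sum_{i<k}\lambda^i w(v_i,v_{i+1})$. It is a \emph{cycle} if $k\ge1$
and $v_0=v_k$.

The \emph{value of $v$ at horizon $t$} is the largest payoff that Eve can secure
in $t$ steps from $v$. It is given by $\Val_0(v)=0$ and
\begin{equation}\label{eq:vi}
  \Val_{t+1}(v)=\opt_{(v,u)\in E}\bigl(w(v,u)+\lambda\,\Val_t(u)\bigr)\enspace,
\end{equation}
where $\opt$ is $\max$ if Eve owns $v$ and $\min$ otherwise. An edge that
attains the optimum is an \emph{optimal first move} at horizon $t+1$. Numbers in
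the input of a problem are written in binary unless stated otherwise.

\paragraph{Polynomials.}
We write $\|f\|$ for the sum of the absolute values of the coefficients of a
polynomial $f$. Thus $\|fg\|\le\|f\|\,\|g\|$.

\paragraph{Parallel arithmetic.}
Circuit classes are uniform. The following are in \NC: iterated sums and products
of rationals and of polynomials, division with remainder, inversion of rational
matrices, and approximation of logarithms to a number of bits given in
unary~\cite{cook85,reif86}. Functions in \NC{} are computable in polylogarithmic
space. We also need a special case of Baker's theorem.

\begin{theorem}[\cite{bw93}]\label{thm:baker}
  There is a constant $C$ with the following property. Let $\alpha_1,\alpha_2$
  be positive rationals and $b_1,b_2$ integers, each written with at most $k$
  bits. Then $b_1\ln\alpha_1+b_2\ln\alpha_2$ is either zero or at least
  $2^{-Ck^3}$ in absolute value.
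\end{theorem}

\begin{example}
  Let $v$ have a loop of weight $0$, and an edge of weight $-c$ to a vertex whose
  only edge is a loop of weight~$1$. Eve owns both vertices, and $\lambda<1$. She
  should either pay $c$ at once or never pay it, so for $H\geq1$,
  \[\Val_H(v)=\max\Bigl\{0,\;-c+\frac{\lambda-\lambda^H}{1-\lambda}\Bigr\}\enspace.\]
  Already in this game, her first move depends on a comparison with $\lambda^H$,
  a number with exponentially many bits.\hfill$\blacksquare$
\end{example}

\section{A lone player repeats one cycle}\label{sec:one}

In this section the game has one player and $n$ vertices. A walk is
\emph{optimal} if no walk with the same first vertex and the same length has a
larger value. We show that (1)~some optimal walk spends almost all its time on
one cycle, and (2)~the values of such walks are easy to compare.

The first fact and the exchange argument behind it are due to Cadilhac, P\'erez,
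and van den Bogaard~\cite{cpb19}. We give a short proof of the version we need.

\begin{lemma}[After \cite{cpb19}]\label{lem:cycle}
  For every vertex $v$ and every $H\ge n^3$, some optimal walk of length $H$ from
  $v$ has the form $PC^kQ$, where $C$ is a cycle, $|C|\le n$, and $|P|,|Q|<n^3$.
\end{lemma}
\begin{proof}
  Suppose that $C$ and $C'$ are cycles of the same length $\ell$ in a walk
  $PCQC'R$. Expanding the values gives
  \[\Val(PCCQR)+\lambda^\ell\,\Val(PQC'C'R)=(1+\lambda^\ell)\,\Val(PCQC'R)\enspace.\]
  Hence an optimal walk stays optimal if we delete either of the two cycles and
  duplicate the other.

  A factor of length $n^3$ splits into $n^2$ blocks of length $n$, each containing
  a cycle. Some $n$ of these cycles have the same length. By $n-1$ exchanges, we
  can make the factor contain the $n$-th power of the first of them, while the
  rest of the walk is unchanged.

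  There is therefore an optimal walk $PC^kQ$ with $|C|\le n\le k$. Choose one
  with $|P|+|Q|$ minimal. If $P$ or $Q$ had length at least $n^3$, we could make
  it contain $(C')^n$ for some cycle $C'$ with $|C'|\le n$. The cycles
  $(C')^{|C|}$ and $C^{|C'|}$ have the same length. Deleting the former and
  duplicating the latter would decrease $|P|+|Q|$.\qed
\end{proof}

For the second fact we apply Baker's theorem, as Etessami, Stewart, and
Yannakakis~\cite{esy14} do to compare products of powers.

\begin{lemma}\label{lem:sign}
  Given rationals $a,b$, a rational $\lambda>0$, and $H\in\mathbb{N}$, the sign
  of $a+b\lambda^H$ can be computed in \NC.
\end{lemma}
\begin{proof}
  This is immediate unless $ab<0$. In that case, the sign is that of $b\Lambda$,
  where $\Lambda=H\ln\lambda-\ln(-a/b)$. By Theorem~\ref{thm:baker}, an
  approximation of $\Lambda$ with polynomially many bits tells whether it is
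  zero, positive, or negative.\qed
\end{proof}

\section{Small weights yield tiny constants at any time}\label{sec:constants}

We now turn to two players. Dividing Equation~\eqref{eq:vi} by $\lambda^{t+1}$
removes the scaling, and multiplies the weights used in that round by
$\lambda^{-(t+1)}$. A sequence of evenly spaced rounds can thus add to a value a
number of the form $z^tc(z)$. Here $z$ is a power of $1/\lambda$, the exponent
$t$ is the starting time, and the coefficients of $c$ are the weights used.

For $z$ close to $1$, this number is tiny if $c$ has a zero of high order
at~$1$. We show that (1)~there are such polynomials with small degree and small
coefficients, and (2)~the unwanted factor $z^t$ can be cancelled.

\subsection{Some products have a deep zero and a small norm}

The two obvious polynomials with a zero of order $m$ at $1$ are too large for
our purposes: $(z-1)^m$ has norm $2^m$, and $\prod_{i<m}(z^{2^i}-1)$ has degree
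$2^m-1$. Belov and Konyagin showed that the degree and the norm can both be
quasipolynomial in $m$.

\begin{lemma}[After \cite{bk96}]\label{lem:product}
  There is an integer $C$ such that for every integer $b\ge1$ there is a list of
  at most $Cb^3$ integers $N_j\in[0,2^b]$ with $\sum_jN_j\ge2^b$ for which
  \[g(z)=\prod_j\prod_{i=1}^{N_j}(z^i-1)\qquad\text{satisfies}\qquad
    \|g\|\le2^{Cb^4}\enspace.\]
\end{lemma}

We depend on the list being short, so we prove this form of their bound in
Appendix~\ref{app:product}.

\subsection{Such products can be postponed}

We would like to imitate $g(z)$ by $z^tc(z)$, where the degree of $c$ is much
smaller than the delay $t$. The next lemma achieves this up to a multiple of
$g^2$, which near $1$ is far smaller than $g$.

\begin{lemma}\label{lem:shift}
  Let $g$ be a product of polynomials of the form $z^i-1$, and let $D\ge1$ be its
  degree. Let $A\ge3D$, $\ell\ge16AD^3$, and $0\le t\le A\ell$ be integers. There
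  is a polynomial $c_t\in\mathbb{Z}[z]$ such that:
  \begin{itemize}
  \item $z^tc_t\equiv g\pmod{g^2}$;
  \item $\deg c_t<4D\ell$;
  \item the coefficients of $c_t$ are at most $9D\|g\|^2$ in absolute value.
  \end{itemize}
  It can be computed in \NC{} from the coefficient list of $g$ and from $t$ and
  $\ell$ in unary.
\end{lemma}
\begin{proof}
  We solve the congruence over $\mathbb{C}$, bound the solution, and round it.
  The roots of $g$ are roots of unity of order at most $D$, so distinct roots are
  at distance at least $D^{-2}$.

  \smallskip\noindent\emph{Step 1: interpolation.}\quad
  Fix a root $\zeta$, of multiplicity $\nu\le D$. Write $g=(z-\zeta)^\nu g_\zeta$
  and set
  \[S(z)=\frac1\ell\sum_{i<\ell}(z/\zeta)^i\enspace,\qquad
    \varphi(z)=\frac{1}{z^t\,S(z)^{3D}\,g_\zeta(z)}\enspace,\qquad
    r=\frac1{4A\ell}\enspace.\]
  On the disk $|z-\zeta|\le r$ we have $|S(z)-1|\le(1+r)^\ell-1\le1/(2A)$.
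  Bernoulli's inequality then gives, on that disk,
  \[|z|^t\ge1-tr\ge\tfrac34\enspace,\qquad |S(z)|^{3D}\ge\tfrac12\enspace,\qquad
    \Bigl|\frac{g_\zeta(z)}{g_\zeta(\zeta)}\Bigr|\ge(1-rD^2)^D\ge\tfrac34\enspace.\]
  So $\varphi$ is holomorphic there and $|\varphi|\le4/|g_\zeta(\zeta)|$. Let $Q$
  be its Taylor polynomial at $\zeta$ of degree less than $\nu$. By Cauchy's
  estimates, for all $z\in\mathbb{C}$,
  \begin{equation}\label{eq:cauchy}
    |g_\zeta(\zeta)\,Q(z)|\le4\sum_{i<\nu}\bigl(|z-\zeta|/r\bigr)^i\enspace.
  \end{equation}

  The polynomial $R_\zeta=g_\zeta S^{3D}Q$ has degree less than $3D\ell$. It is
  divisible by $g_\zeta$, and $z^tR_\zeta-1=(Q-\varphi)/\varphi$ vanishes to order
  at least $\nu$ at $\zeta$. Summing over the distinct roots, we obtain a
  polynomial $R=\sum_\zeta R_\zeta$ with $z^tR\equiv1\pmod g$. Therefore
  $z^t\,gR\equiv g\pmod{g^2}$, and $\deg(gR)<4D\ell$.

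  \smallskip\noindent\emph{Step 2: the product $gR$ is small.}\quad
  The idea is that $R_\zeta$ is large only near $\zeta$, where $g$ vanishes. Let
  $|z|=1$ and $x=\max\{1,\ell|z-\zeta|/2\}$, so that $|z-\zeta|\le2x/\ell$. We
  have four estimates:
  \begin{itemize}
  \item $|g(z)|\le\|g\|(2Dx/\ell)^\nu$, by Taylor's formula along the chord from
    $\zeta$ to $z$, since $|g^{(\nu)}|\le D^\nu\|g\|$ on the unit disk;
  \item $|g_\zeta(z)/g_\zeta(\zeta)|\le(1+2xD^2/\ell)^D\le2x^D$, by the separation
    of the roots;
  \item $|S(z)|\le1/x$, since $|S(z)|\le1$ and $|S(z)|\le2/(\ell|z-\zeta|)$;
  \item $|g_\zeta(\zeta)\,Q(z)|\le4\nu(8Ax)^\nu$, by Inequality~\eqref{eq:cauchy}.
  \end{itemize}
  Together they give
  \[|g(z)R_\zeta(z)|\le8\nu\,\|g\|\,(16AD/\ell)^\nu\,x^{2\nu+D-3D}
    \le8\nu\,\|g\|\enspace.\]
  The multiplicities add up to $D$, so $|gR|\le8D\|g\|$ on the unit circle. By
  Parseval's identity, the coefficient vector of $gR$ has Euclidean norm at most
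  $8D\|g\|$. Replacing each coefficient by its real part preserves this bound.
  It also preserves the congruence, because $g$ is real.

  \smallskip\noindent\emph{Step 3: rounding.}\quad
  Identify polynomials with their coefficient vectors. For $f$ of degree less
  than $4D\ell$, the congruence $z^tf\equiv g\pmod{g^2}$ is a linear system
  $Mf=g$ with $2D$ rows. The columns of $M$ are the remainders of $z^{t+i}$
  modulo $g^2$. Since $g^2$ is monic with constant term $1$, the element $z$ is a
  unit of $\mathbb{Z}[z]/(g^2)$, so the first $2D$ columns form a unimodular
  matrix. Inverting it gives an integer solution $f_0$.

  The real solution of least Euclidean norm is
  $f_1=M^{\mathsf T}(MM^{\mathsf T})^{-1}g$. It is rational, and by Step~2 its
  coefficients are at most $8D\|g\|$ in absolute value. The difference $f_1-f_0$
  is divisible by $g^2$, and we let
  \[c_t=f_0+g^2\cdot\bigl\lfloor(f_1-f_0)/g^2\bigr\rfloor\enspace,\]
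  where the floor is applied to each coefficient. This is an integer solution of
  degree less than $4D\ell$. Each of its coefficients differs from that of $f_1$
  by at most $\|g\|^2$, which proves the bound. Only Step~3 has to be carried out
  by an algorithm, and it consists of a constant number of \NC{} operations.\qed
\end{proof}

Hiding the rounding error in a multiple of a polynomial with a deep zero, as in
Step~3, is the idea of noise shaping in sigma-delta quantization (see,
e.g.,~\cite{gunturk03}).

\section{Games can evaluate exponentially large circuits}\label{sec:simulation}

Fix a language in \EXP{} and an input word of length $n$. We call a number
\emph{moderate} if it is at most $2^{p(n)}$, for a polynomial $p$ that depends
only on the language. We call an object \emph{explicit} if its encoding has
moderate length and each bit of the encoding can be computed, from its position
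and the input word, in space polynomial in $n$. Applying an \NC{} function to an
explicit object gives an explicit object, since the bits of the argument can be
recomputed whenever they are read.

The usual tableau construction~\cite{papadimitriou94} gives an explicit Boolean
circuit that evaluates to true exactly when the word is in the language. We
number its gates $1,\dots,q$, with $q\ge2$. We may assume that gate $1$ is the
constant true, that each other gate is the \textsc{nand} of two earlier gates
(possibly equal), and that gate $q$ is the output. Let $b_j=1$ if gate $j$ is
true and $b_j=-1$ otherwise.

We translate this circuit (1)~into a program with tiny constants, then (2)~into a
program whose constants are integer multiples of powers of $z$, and finally
(3)~into a game.

\subsection{One register holds the values of all gates}

\begin{definition}
  A \emph{program} is a finite sequence of instructions acting on real registers,
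  all initially $0$. An instruction is one of
  \[X\gets0,\quad X\gets\pm Y,\quad X\gets\max(Y,Z),\quad X\gets\min(Y,Z),\quad
    X\gets X+c\enspace,\]
  where $c$ is a real constant. The \emph{output} is the final content of a
  designated register.
\end{definition}

Every instruction is nonexpansive for the supremum norm. Hence, if the constants
are perturbed, the output changes by at most the sum of the absolute errors.
Programs have no branching, but they can compute
\[\sel(x,y,y')=\max\bigl(\min(x,y),\,\min(-x,y')\bigr)\enspace,\]
which satisfies
\begin{equation}\label{eq:sel}
  \sel(x,y,y')=y\ \text{ if } x\ge|y|\enspace,\qquad
  \sel(x,y,y')=y'\ \text{ if } {-x}\ge|y'|\enspace.
\end{equation}

Storing a tape in the digits of a number is a classical
device~\cite{ss95,bknps19}. Our programs cannot shift digits upwards, so they
copy the whole tape to a smaller scale whenever they append to it.

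\begin{lemma}\label{lem:tape}
  Let $J=q^2$. There is an explicit program, with a fixed number of registers and
  with symbolic constants $\pm\delta_1,\dots,\pm\delta_J$, that has the following
  property. If $0<\delta_{k+1}\le\delta_k/4$ for all $k<J$, its output has sign
  $b_q$ and absolute value at least $\frac23\delta_J$.
\end{lemma}
\begin{proof}
  Write $\delta_{j,i}$ for $\delta_{(j-1)q+i}$. The program has $q$ phases, and
  after phase $j$ we will have $X=\sum_{i\le j}b_i\,\delta_{j,i}$. Phase $1$ adds
  $\delta_{1,1}$ to $X$. Phase $j\ge2$ is the following, with the loop unrolled
  and a few scratch registers for evaluating the expressions:
  \begin{enumerate}
  \item $Y\gets0$.
  \item For $i=1,\dots,j-1$:
    \begin{enumerate}
    \item if $i$ is the first argument of gate $j$, then $X_1\gets X$; if it is
      the second, then $X_2\gets X$;
    \item $Y\gets\sel(X,\;Y+\delta_{j,i},\;Y-\delta_{j,i})$;
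    \item $X\gets\sel(X,\;X-\delta_{j-1,i},\;X+\delta_{j-1,i})$.
    \end{enumerate}
  \item $Z\gets-\min(X_1,X_2)$, then
    $X\gets\sel(Z,\;Y+\delta_{j,j},\;Y-\delta_{j,j})$.
  \end{enumerate}
  We claim that iteration $i$ starts with
  \[X=\sum_{i\le i'<j}b_{i'}\,\delta_{j-1,i'}\qquad\text{and}\qquad
    Y=\sum_{i'<i}b_{i'}\,\delta_{j,i'}\enspace.\]
  This holds for $i=1$. If it holds for $i$, then $X$ has sign $b_i$ and
  $|X|\ge\frac23\delta_{j-1,i}$, because $\sum_{k'>k}\delta_{k'}\le\delta_k/3$ for
  every $k$. The two intended new values, $Y+b_i\delta_{j,i}$ and
  $X-b_i\delta_{j-1,i}$, are signed sums of distinct constants smaller than
  $\delta_{j-1,i}$. They are thus at most $\frac13\delta_{j-1,i}$ in absolute
  value, and they are selected by~\eqref{eq:sel}. This proves the claim.

  After the loop, $X_1$ and $X_2$ have the signs of the two arguments of gate $j$.
  So $Z$ has sign $b_j$ and $|Z|\ge\frac23\delta_{j-1,j-1}$, and the last
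  selection is also correct. The output register is $Z$. The program can be
  written down from the circuit in logarithmic space, so it is explicit.\qed
\end{proof}

\subsection{Powers of one number suffice as constants}

\begin{definition}
  A \emph{timed program} is a program with a parameter $z$. Its instructions are
  numbered from $0$. If instruction $k$ is an addition, its constant is $a_kz^k$
  for an integer $a_k$, called its \emph{label}.
\end{definition}

\begin{lemma}\label{lem:timed}
  There are a polynomial $p$ and an explicit timed program with a fixed number of
  registers such that, for $U=2^{p(n)}$:
  \begin{itemize}
  \item the program has $U$ instructions, and its labels lie in $[-U,U]$;
  \item for every $z\in(1,1+1/U]$, its output is nonzero and has sign $b_q$.
  \end{itemize}
\end{lemma}
\begin{proof}
  \emph{The constants.}\quad
  Apply Lemma~\ref{lem:product} with $b=\lceil\log_2(3J)\rceil$, and let $g$ be
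  given by the lexicographically first list that satisfies it. A list has
  polynomially many bits and can be tested in polynomial space, so $g$ is
  explicit. Its degree $D$ and its norm are moderate. Its order at $1$ is
  $m=\sum_jN_j\ge3J$. We set
  \[\delta_k(z)=g(z)\,g(z^{J+1-k})\qquad(1\le k\le J)\enspace.\]
  Let $z>1$. For $i,s\ge1$, convexity gives
  $(z^{i(s+1)}-1)/(z^{is}-1)\ge1+1/s$. Since $g$ has $m$ factors of the form
  $z^i-1$, we obtain
  \[\frac{\delta_k(z)}{\delta_{k+1}(z)}\ge\Bigl(1+\frac1J\Bigr)^m\ge4
    \qquad\text{and}\qquad\delta_J(z)\ge(z-1)^{2m}>0\enspace.\]
  These constants are therefore admissible in Lemma~\ref{lem:tape}.

  \smallskip\noindent\emph{The program.}\quad
  Let $I$ be the number of instructions of the program of Lemma~\ref{lem:tape},
  and define the moderate integers
  \[A=5DI,\quad \ell=16AD^3,\quad L=5D\ell,\quad K=IL,\quad
    B=37D^2\ell\,\|g\|^3\enspace.\]
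  For $0\le i<I$, we replace instruction $i$ by a block of $L$ instructions that
  starts at position $t=iL\le A\ell$. An instruction that is not an addition is
  kept, and the block is filled up with $X\gets X$. An addition
  $X\gets X\pm\delta_k$ becomes $L$ additions to $X$, whose labels are the
  successive coefficients of
  \[\pm\,c_t(z)\,g(z^{J+1-k})\enspace,\]
  with $c_t$ from Lemma~\ref{lem:shift}. This polynomial has degree less than
  $4D\ell+DJ\le L$, so it fits in the block, and its norm is at most $B$. The
  resulting timed program has $K$ instructions, and it is explicit by the last
  sentence of Lemma~\ref{lem:shift}.

  \smallskip\noindent\emph{The error.}\quad
  Such a block adds $\pm(\delta_k(z)+e(z))$ to $X$, where
  \[e(z)=\bigl(z^tc_t(z)-g(z)\bigr)\,g(z^{J+1-k})\enspace.\]
  The first factor is a multiple of $g^2$, so $e$ vanishes to order at least $3m$
  at $1$. Moreover $\deg e\le K$ and $\|e\|\le B$, so the $j$-th Taylor
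  coefficient of $e$ at $1$ is at most $BK^j$ in absolute value. For $z=1+\eta$
  with $0<\eta\le1/(8IBK^3)$, it follows that
  \[|e(z)|\le2B(K\eta)^{3m}=2B\,(K^3\eta)^m\,\eta^{2m}
    \le\frac{\delta_J(z)}{4I}\enspace.\]
  There are $I$ blocks, so the output is within $\delta_J(z)/4$ of the output in
  Lemma~\ref{lem:tape}, and has the same sign. Finally, we choose $p$ with
  $2^{p(n)}\ge8IBK^3$ and pad the program with $X\gets X$.\qed
\end{proof}

\subsection{Value iteration runs timed programs}

\begin{lemma}\label{lem:game}
  From the input word, one can compute in polynomial time a game with
  $\lambda<1$, a vertex $v$, and a horizon $H$ such that $\Val_H(v)$ is nonzero
  and has sign $b_q$. Moreover, $\lambda^H\ge1/2$, and every walk of length $H$
  from $v$ ends in a vertex of Adam.
\end{lemma}
\begin{proof}
  We go through an intermediate model. A \emph{network} has finitely many real
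  variables, initially $0$, and a parameter $\gamma>1$. At each step
  $s=0,1,\dots$, all variables are updated simultaneously by one fixed circuit.
  Its gates are $\min$, $\max$, negation, the constant $0$, and maps
  $x\mapsto x+c\gamma^s$ with $c\in\mathbb{Z}$.

  \smallskip\noindent\emph{Step 1: a controller.}\quad
  Take the timed program and the number $U$ of Lemma~\ref{lem:timed}. A
  polynomial-space machine computes instruction $k$ from $k$. Let $T$ be a
  moderate power of two that exceeds its running time. Consider a controller that
  stores the step number $s$ and a configuration of this machine. If $s=kT$ for
  some $k$, it issues the instruction just computed (unless $k=0$) and restarts
  the machine on $k$. At the other steps it advances the machine and issues
  nothing. Thus instruction $k$ is issued at step $(k+1)T$.

  The controller has polynomially many state bits, which we may take to be
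  initially false. We can build in polynomial time a Boolean circuit for its next
  state and for the following \emph{signals}. There is one signal for each of the
  finitely many instructions that are not additions. There is also one for each
  register, each sign, and each binary digit of a label.

  \smallskip\noindent\emph{Step 2: a network.}\quad
  Assume that $z=\gamma^T\le1+1/U$, and let $M=3U^2$. We represent true by any
  number that is at least $M$, and false by any number that is at most $-M$. Then
  $\min$, $\max$, and negation implement the Boolean connectives, and
  $\pm M\gamma^s$ are the Boolean constants.

  The network has a variable for each state bit and for each register, and one
  more variable $F$, updated by $F\gets4M\gamma^s$. The expression $F-M\gamma^s$
  equals $-M$ at step $0$. At every later step it equals
  $M\gamma^{s-1}(4-\gamma)\ge M$. We read each state bit through a minimum with
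  this expression. All state bits then read as false at step $0$, and the network
  simulates the controller.

  The registers pass through one selection for each signal $x$. For an
  instruction $X\gets y$ that is not an addition, the selection is
  $X\gets\sel(x,y,X)$. For digit $i$ of a label, it is
  $X\gets\sel(x,X\pm2^i\gamma^s,X)$. The intended effect of an addition with
  number $k$ is to add $a_k\gamma^{(k+1)T}=z\cdot a_kz^k$. There are at most $U$
  additions, and $|a_k|z^{k+1}\le Uz^U\le3U$. The other instructions do not
  increase the supremum norm. So all intended register contents, including
  partial sums, lie in $[-M,M]$, and by~\eqref{eq:sel} every selection is correct.

  Multiplying all constants of a program by $z$ multiplies its output by $z$.
  After $UT+1$ steps, the output variable therefore holds $z$ times the output of
  the timed program. Note that the circuit of the network does not depend
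  on~$\gamma$.

  \smallskip\noindent\emph{Step 3: a game.}\quad
  We remove negations by the usual dual-rail method~\cite{goldschlager77}: each
  variable and each gate receives a twin that carries the opposite number. The
  constant $0$ becomes a variable that copies itself. By inserting identity gates,
  we arrange the circuit in layers $1,\dots,d$. Layer $1$ reads the variables,
  each other layer reads the previous one, and layer $d$ consists of one identity
  gate for each variable, giving its new content.

  The vertices of the game are the gates, each variable being identified with its
  gate in layer $d$. Edges lead from a gate to its arguments. Eve owns the $\max$
  gates and Adam owns all others. The edge that leaves a gate
  $x\mapsto x+c\gamma^s$ of layer $i$ has weight $c\lambda^i$, and all other edges
  have weight $0$. We set
  \[N=4dTU,\qquad \lambda=\frac N{N+1},\qquad \gamma=\lambda^{-d},\qquad
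    H=d(UT+1)\enspace.\]
  These numbers have polynomially many bits. We have
  $z=(1+1/N)^{dT}\le e^{1/(4U)}\le1+1/U$, as assumed in Step~2. Also
  $\lambda^H\ge1-H/N\ge1/2$.

  Since $\lambda^{-(sd+i)}\cdot c\lambda^i=c\gamma^s$, an induction on $sd+i$
  using Equation~\eqref{eq:vi} shows that a gate $u$ of layer $i$ carries, at step
  $s$, the number
  \[\lambda^{-(sd+i)}\,\Val_{sd+i}(u)\enspace.\]
  Let $v$ be the vertex of the output register. Then $\Val_H(v)$ is $\lambda^Hz$
  times the output of the timed program. Finally, $d$ divides $H$, so walks of
  length $H$ from $v$ end in layer $d$, which belongs to Adam.\qed
\end{proof}

\section{The complexity of finite horizons}\label{sec:complexity}

We can now prove the results announced in the introduction, starting with the
algorithm for one player.

\begin{theorem}\label{thm:one}
  The following problem is in \NC:
  \problembox{A one-player game with $\lambda<1$, a vertex $v$, a horizon $H$, and
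    $r\in\mathbb{Q}$}{Is $\Val_H(v)>r$?}
  \noindent So is deciding whether a given edge is an optimal first move.
\end{theorem}
\begin{proof}
  Let $n=|V|$. Let $W_i(u,u')$ be the largest value of a walk of length $i$ from
  $u$ to $u'$, or $-\infty$ if there is none. We have
  \[W_{i+j}(u,u')=\max_{u''}\bigl(W_i(u,u'')+\lambda^iW_j(u'',u')\bigr)\enspace.\]
  So all $W_i$ and $\Val_i$ with $i\le n^3$ are obtained in $O(\log n)$ parallel
  rounds, on numbers with polynomially many bits. This handles $H<n^3$.

  For $H\ge n^3$, consider a vertex $u$ and lengths $i,j<n^3$ and
  $1\le\ell\le n$, such that $H-i-j$ is a nonnegative multiple of $\ell$ and both
  $W_i(v,u)$ and $W_\ell(u,u)$ are finite. In a walk $PC^kQ$ of length $H$ with
  $|P|=i$, $|C|=\ell$, $|Q|=j$, and $C$ based at $u$, the three parts can be
  optimized independently. The best such walk has value
  \[W_i(v,u)+\frac{\lambda^i-\lambda^{H-j}}{1-\lambda^\ell}\,W_\ell(u,u)
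    +\lambda^{H-j}\,\Val_j(u)\enspace.\]
  This has the form $a+b\lambda^H$, for rationals $a,b$ computable in \NC. By
  Lemma~\ref{lem:cycle}, $\Val_H(v)$ is the largest of these polynomially many
  candidates. Lemma~\ref{lem:sign} lets us compare all of them, in parallel, with
  each other and with $r$. For the first move, we compare the numbers
  $w(v,u)+\lambda\Val_{H-1}(u)$, which have the same form.\qed
\end{proof}

\begin{theorem}\label{thm:two}
  The following problem is \EXP-complete under polynomial-time many-one
  reductions:
  \problembox{A game, a vertex $v$, a horizon $H$, and $r\in\mathbb{Q}$}
    {Is $\Val_H(v)>r$?}
  \noindent So is deciding whether a given edge is an optimal first move.
\end{theorem}
\begin{proof}
  Value iteration takes $H$ rounds, on numbers whose length is at most $H$ times a
  polynomial in the size of the input. Both problems are thus in \EXP. The first
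  is hard by Lemma~\ref{lem:game}, with $r=0$. For the second, add a vertex of Eve
  with two edges of weight $0$, one to $v$ and one to a sink with a loop of
  weight~$0$. The former is optimal at horizon $H+1$ exactly when $b_q=1$.\qed
\end{proof}

Unless \PSPACE{} $=$ \EXP, this theorem requires both exact answers and a discount
factor that varies with the input. The proof of the next statement uses only
standard arguments and is given in Appendix~\ref{app:pspace}.

\begin{proposition}\label{prop:pspace}
  Given a game, $v$, $H$, and a number $k$ in unary, $\Val_H(v)$ can be
  approximated within $2^{-k}$ in polynomial space. For every fixed rational
  $\lambda\in(0,1]$, deciding whether $\Val_H(v)>r$ is \PSPACE-complete.
\end{proposition}

Lastly, we remove the horizon from the input. A \emph{game with two discounts}
has two weight functions $w,w'$ and two rational factors $0<\mu<\lambda<1$. It is
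played forever, and a play with edges $e_0e_1\cdots$ pays
$\sum_i(\lambda^iw(e_i)+\mu^iw'(e_i))$. The value $\Phi_t(v)$ of the payments from
step $t$ on, when the token is then at $v$, tends to $0$ as $t$ grows and
satisfies
\begin{equation}\label{eq:mixed}
  \Phi_t(v)=\opt_{(v,u)\in E}
  \bigl(\lambda^tw(v,u)+\mu^tw'(v,u)+\Phi_{t+1}(u)\bigr)\enspace.
\end{equation}

\begin{theorem}\label{thm:mixed}
  The following problem is \EXP-complete:
  \problembox{A game with two discounts and an edge $(v,u)$}
    {Does $(v,u)$ attain the optimum in Equation~\eqref{eq:mixed} for $t=0$?}
\end{theorem}
\begin{proof}
  \emph{Membership.}\quad We follow~\cite{fs94,afs00}. Let $x$ be the value vector
  of the infinite game with weights $w$ and discount $\lambda$. Call an edge
  $(v,u)$ \emph{tight} if $w(v,u)+\lambda x(u)=x(v)$. Let $y$ be the value vector
  of the infinite game with weights $w'$ and discount $\mu$, played on the tight
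  edges. By positional determinacy~\cite{shapley53,zp96}, $x$ and $y$ have
  polynomially many bits and can be found in polynomial space. In particular, an
  edge that is not tight misses equality by at least some $\varepsilon>0$ with
  polynomially many bits.

  Let $W$ bound all weights in absolute value. If
  $\lambda^t\varepsilon\ge2\mu^tW/(1-\mu)$, then the vectors $\lambda^tx+\mu^ty$
  satisfy Equation~\eqref{eq:mixed} at $t$, because the second sum cannot
  compensate for an edge that is not tight. This holds for all $t\ge t_0$, where
  $t_0$ is at most exponential. The right-hand side of~\eqref{eq:mixed} is
  nonexpansive in $\Phi_{t+1}$, so two solutions that tend to $0$ coincide. Hence
  $\Phi_{t_0}=\lambda^{t_0}x+\mu^{t_0}y$, and backward induction from $t_0$ takes
  exponential time.

  \smallskip\noindent\emph{Hardness.}\quad Take the game, $v$, and $H$ of
  Lemma~\ref{lem:game}, and let $W\ge1$ bound its weights in absolute value. By
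  repeated squaring with rounding, compute a rational $c$ within $(1-\lambda)/8$
  of $\lambda^H$. Set $\mu=\lambda^2$ and $\kappa=17W/(1-\lambda)^3$, and let
  $w'=0$ on the existing edges. From each vertex of Adam, add an edge with weights
  $(w,w')=(-2\kappa c,\kappa)$ to a new sink, whose loop has zero weights. Taking
  such an edge at step $t$ pays
  \[f(t)=\kappa\bigl((\lambda^t-c)^2-c^2\bigr)\enspace,\]
  and never taking one corresponds to $t=\infty$. For $t\ne H$, including
  $t=\infty$, we have $|\lambda^t-\lambda^H|\ge(1-\lambda)/2$, since
  $\lambda^H\ge1/2$. Therefore
  \[f(t)-f(H)\ge\kappa(1-\lambda)^2/8>2W/(1-\lambda)\enspace.\]
  The old edges contribute at most $W/(1-\lambda)$ in absolute value to any play,
  and Adam owns the vertex reached at step $H$. He should thus leave at exactly
  that step, and the value of $v$ is $f(H)+\Val_H(v)$.

  Now make a second copy of this game in which the old edges have weight $0$. The
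  value of $v$ in the copy is $f(H)$. Add a vertex of Eve with edges of zero
  weights to both copies of $v$. To cancel the delay of one step, divide $w$ by
  $\lambda$ and $w'$ by $\mu$. The edge to the first copy is then optimal exactly
  when $b_q=1$.\qed
\end{proof}

\section{Conclusion}

We determined the complexity of the finite-horizon problem in the absence of
random moves. Discounting costs a single player nothing, as her problem stays in
\NC. For two players, it raises the complexity from \PSPACE{} to \EXP, the same as
for Markov decision processes. In particular, no polynomial-time algorithm
predicts the exact outcome of value iteration on discounted-sum games.

Our reduction uses a fixed number of registers, but its controller grows with the
input. We do not know whether the following problem can be solved in polynomial
time for every fixed $n$:
\problembox{A game with $n$ vertices, a vertex $v$, and a horizon $H$}
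  {Is $\Val_H(v)>0$?}

\appendix

\section{Proof of Lemma~\ref{lem:product}}\label{app:product}

As in~\cite{odlyzko82,bk96}, we first find a nonnegative cosine polynomial with a
small constant term, and then deduce a bound on the product.

\paragraph{A nonnegative cosine polynomial.}
Let $r=C_0b^2$, for a large absolute integer $C_0$. For each
$s\in\{0,\dots,b\}$, draw $r$ integers uniformly from $\{0,\dots,2^s-1\}$, all
independently. This gives a list $(N_j)$ of length $a=r(b+1)$. Set
\[F(\theta)=\sum_j\sin\bigl((N_j+\tfrac12)\theta\bigr)\enspace.\]
For $0<\theta\le\pi/2^b$, every term is nonnegative. For
$\pi/2^b\le\theta\le\pi$, a term drawn at level $s$ has expectation
\[\frac{\sin^2(2^{s-1}\theta)}{2^s\sin(\theta/2)}\ge0\enspace.\]
Some level has $2^s\theta\in[\pi/2,\pi]$, and there the expectation is at least
$1/\pi$. So $F(\theta)$ has expectation at least $r/\pi$. By Hoeffding's
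inequality,
\[\Pr\Bigl[F(\theta)<\frac r{2\pi}\Bigr]\le
  \exp\Bigl(-\frac{r}{8\pi^2(b+1)}\Bigr)\enspace.\]
Cover $[\pi/2^b,\pi]$ by a grid of mesh $1/(2\pi(b+1)2^b)$, which has $O(b2^b)$
points. If $C_0$ is large enough, then with probability more than $1/2$ we have
$F\ge r/(2\pi)$ on the whole grid. As $|F'|\le a2^b$, this implies $F\ge0$ on
$(0,\pi]$. Also with probability more than $1/2$, at least two of the draws at
level $b$ are at least $2^{b-1}$, so that $m=\sum_jN_j\ge2^b$. Fix a list with
both properties. Then
\[\frac a2+\sum_j\sum_{i=1}^{N_j}\cos(i\theta)
  =\frac{F(\theta)}{2\sin(\theta/2)}\ge0\]
on $(0,\pi]$. By symmetry, continuity, and periodicity, the left-hand side is
nonnegative for all $\theta$. Convolving it with the Poisson kernel gives
\begin{equation}\label{eq:poisson}
  \sum_j\sum_{i=1}^{N_j}\operatorname{Re}(z^i)\ge-\frac a2
  \qquad\text{whenever }|z|<1\enspace.
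\end{equation}

\paragraph{From the cosine polynomial to the product.}
Let $D=\deg g$ and $|z|=\rho=e^{-1/D}$. Expanding the logarithms,
\[\ln|g(z)|=-\sum_{k\ge1}\frac1k\sum_j\sum_{i=1}^{N_j}
  \operatorname{Re}(z^{ik})\enspace.\]
For $k\le mD$ we apply Inequality~\eqref{eq:poisson} to $z^k$. For $k>mD$ we bound
the inner double sum by $m\rho^k$ in absolute value. Since
$\sum_{k\ge1}\rho^k\le D$, we obtain
\[\ln|g(z)|\le\frac a2\bigl(1+\ln(mD)\bigr)+1\enspace.\]
By Cauchy's estimates, each coefficient of $g$ is at most $\rho^{-D}=e$ times the
maximum of $|g|$ on this circle. Finally $a=O(b^3)$ and $m\le D\le a4^b$, so
$\ln\|g\|=O(b^4)$.\qed

\section{Proof of Proposition~\ref{prop:pspace}}\label{app:pspace}

\paragraph{Approximation.}
Run value iteration, rounding all values to multiples of $2^{-k}/H$ after each
round. The numbers keep polynomially many bits. Equation~\eqref{eq:vi} is
nonexpansive, so the total error is at most $2^{-k}$.

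\paragraph{Membership for fixed $\lambda$.}
If $\lambda=1$, exact value iteration runs in polynomial space. For $\lambda<1$,
we use a turnpike argument in the manner of~\cite{tseng90}. Let $x$, the tight
edges, and $\varepsilon$ be as in the proof of Theorem~\ref{thm:mixed}, and let
$e_t=\Val_t-x$. We have $\|e_t\|_\infty\le\lambda^t\|x\|_\infty$. As $\lambda$ is
fixed, this is less than $\varepsilon/2$ for all $t\ge t_0$, where $t_0$ is
polynomial. The first $t_0$ rounds can be computed exactly. After that, only tight
edges are optimal, so
\[e_{t+1}(v)=\lambda\opt_{(v,u)\text{ tight}}e_t(u)\enspace.\]
Every entry of $\lambda^{t_0-t}e_t$ is thus an entry of $e_{t_0}$, and this vector
can be maintained in polynomial space up to $t=H$. We obtain $\Val_H(v)$ in the
form $a+b\lambda^H$ and conclude with Lemma~\ref{lem:sign}.

\paragraph{Hardness for fixed $\lambda$.}
Take the circuit for one step of a polynomial-space machine that idles once it
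halts. Make it monotone and layered, and turn it into a graph, as in Step~3 of
Lemma~\ref{lem:game}. Let $y_0\in\{-1,1\}^V$ carry the initial configuration on the
last layer. The iteration $y_{t+1}(v)=\opt_{(v,u)\in E}y_t(u)$ simulates one step
of the machine every $d$ rounds. So for a suitable vertex $v$ and an exponential
$H$, the machine accepts exactly when $y_H(v)=1$. With the weights
$w(v,u)=\lambda y_0(u)-y_0(v)$, induction gives $\Val_t=\lambda^ty_t-y_0$. Hence
the machine accepts exactly when $\Val_H(v)>-y_0(v)$.\qed

\end{document}
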